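\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that logconcave reward functions lead to one-sided optimal stopping rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Yao solved the discounted optimal stopping problem for an arbitrary random walk or L\'evy process and an increasing, logconcave, right-continuous reward function $g$. Either a first passage time is optimal, or the value is infinite, or the value function is an exponential that no stopping time attains. We give a short proof of this theorem that treats discrete and continuous time together and needs no integrability condition. The main step shows that nothing is lost by forbidding the process to stop below its starting point. It uses only the dynamic programming principle, the logconcavity of $(g-c)^+$, and the intermediate value theorem in the variable $c$.
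\end{abstract}

\noindent\emph{Keywords:} optimal stopping; one-sided solution; logconcave function; random walk; L\'evy process.

\noindent 2020 Mathematics Subject Classification: Primary 60G40; Secondary 60G50, 60G51.

\section{Introduction}

Let $Y=\{Y_t\}_{t\ge0}$ be a random walk ($t\in\mathbb{Z}^+$) or a L\'evy process with c\`adl\`ag paths ($t\in\mathbb{R}^+$), with $Y_0=0$. Put $X_t=x+Y_t$, and write $E_x$ to indicate the initial state. Let $\{\mathcal{F}_t\}$ be the usual augmentation of the filtration generated by $Y$, and let $\mathcal{M}$ be the class of its stopping times, the value $\infty$ being allowed. Given a reward function $g\ge0$ and a discount rate $q\ge0$, consider the value function
\begin{equation}\label{V}
V(x)=\sup_{\tau\in\mathcal{M}}E_x\left(e^{-q\tau}g(X_\tau)\right).
\end{equation}
Throughout, \emph{any quantity evaluated at $\tau$ is taken to be $0$ on $\{\tau=\infty\}$}, and ``increasing'' and ``decreasing'' are meant in the weak sense. The problem has a one-sided solution if, for some $a\in[-\infty,\infty)$, the first passage time $\tau_a=\inf\{t\ge0:X_t\ge a\}$ attains the supremum for every $x$.

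One-sided solutions were first found for particular rewards, such as $(x^+)^\nu$ and $(e^x-K)^+$; see Darling, Liggett and Taylor \cite{DLT}, Mordecki \cite{Mo}, and Novikov and Shiryaev \cite{NS}. Hsiau, Lin and Yao \cite{HLY} identified monotonicity and logconcavity as the relevant properties of $g$, and treated processes that have no overshoots. Lin and Yao \cite[Theorems 2.1 and 3.1]{LY} then settled the problem for all random walks and L\'evy processes. They begin with increments having all exponential moments, and reach the general case by three successive approximations, in the increments, the reward and the time parameter. A shorter argument for random walks is due to Christensen and Irle \cite[Theorem 6.1]{CI}, who also discuss continuous time. They solve a monotone stopping problem for the ladder heights and verify excessivity by summing over ladder epochs. Their theorem assumes that $E_x\sup_ne^{-qn}g(X_n)<\infty$ and $e^{-qn}g(X_n)\to0$, so it does not cover all the cases in \cite{LY}.

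The present paper proves the full theorem of Lin and Yao by one argument for both time scales. The difficulty is that logconcavity compares two initial states only for rules that never stop below their starting point. We show that such rules suffice. If one of them is strictly better than stopping at once at $y$, then the same is true at all lower states, and so there is no reason to stop below $y$. If none is, we subtract a constant from the reward and increase the constant until one of them just becomes better. These two observations are Lemmas \ref{below} and \ref{key}.

Section 2 contains these lemmas and the theorem, with the threshold defined as the left endpoint of the stopping region. Section 3 checks that this threshold is given by the two formulas of \cite{LY}. Ladder epochs and time discretization occur only there, because the formulas are phrased in terms of them. Section 4 contains concluding remarks. The dynamic programming principle is standard, and its proof is included in Section 5 for completeness.

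We end this section with related work and the sources of our ideas. A common approach represents $g$ as an expected function of the supremum of $X$; see Surya \cite{Su} and Christensen, Salminen and Ta \cite{CST}. Long and Zhang \cite{LZ} use it to reprove the spectrally negative case. The L\'evy case is revisited in a note of Lin \cite{Lin}, whose text we have not been able to consult. Our plan of first showing that the stopping region is a half-line is the ``elementary approach'' described in \cite[Section 2]{CI}. The convex combination in Lemma \ref{below} is a classical device of Maingueneau \cite{Ma}; see also El Karoui \cite{EK}. Varying a constant until a given state becomes critical is the idea behind Whittle's treatment \cite{Wh} of the Gittins index. The intermediate value theorem is also applied in \cite[Lemma 2.5]{LY}, to a different deformation of $g$ and under exponential moment conditions. The translation comparisons, truncation, randomization and rounding used below, as well as the ladder argument of Section 3, are adapted from \cite{LY}.

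\section{Optimal stopping in discrete and continuous time}

Assume that $P(Y_1>0)>0$. Let $g:\mathbb{R}\to[0,\infty)$ be increasing, logconcave, right-continuous and not identically zero. Put $h=\log g$ and $x_0=\inf\{x:g(x)>0\}\in[-\infty,\infty)$. Define
\begin{align*}
&\beta=\lim_{x\to\infty}h'(x-),&&u=\inf\{x:V(x)=g(x)\}\quad(\inf\emptyset=\infty),\\
&Q_y(x)=E_x\left(e^{-q\tau_y}g(X_{\tau_y})\right),&&W=\sup_{y\in\mathbb{R}}Q_y(0).
\end{align*}
Since $h$ is concave, $g$ is continuous on $(x_0,\infty)$, and for each $s\ge0$,
\begin{equation}\label{ratio}
g(z+s)/g(z)\ \mbox{ is decreasing in $z$ on }\{g>0\}.
\end{equation}
The limit of this ratio as $z\to\infty$ is $e^{\beta s}$.

\begin{thm}\label{main}
We have $V>g$ on $(-\infty,u)$ and $V=g$ on $[u,\infty)$. The ratio $V/g$ is decreasing on $\{g>0\}$, and $V=\sup_{y\in\mathbb{R}}Q_y$. Moreover:
\begin{enumerate}
\item[\upshape(i)] If $-\infty\le u<\infty$, then $\tau_u$ is optimal, that is, $V=Q_u$.
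\item[\upshape(ii)] If $u=\infty$, then $V(x)=e^{\beta x}W$ for all $x$. When $W=\infty$, some randomized stopping time has infinite expected reward. When $W<\infty$, we have $V(x)=\lim_{y\to\infty}Q_y(x)$, and no stopping time is optimal.
\end{enumerate}
\end{thm}

The proof rests on three lemmas. Call a Borel function $F:\mathbb{R}\to[0,\infty]$ \emph{excessive} if $E_x(e^{-q\tau}F(X_\tau))\le F(x)$ for all $x$ and all $\tau\in\mathcal{M}$. An excessive function that majorizes a reward function clearly majorizes its value function. The first lemma is the dynamic programming principle, proved in Section 5.

\begin{lem}\label{dp}
Let $f:\mathbb{R}\to[0,\infty)$ be increasing, and let $F$ be the value function for the reward $f$. Then $F$ is increasing, and for $\rho\in\mathcal{M}$ and $x\in\mathbb{R}$,
$$
E_x\left(e^{-q\rho}F(X_\rho)\right)=\sup_{\tau\in\mathcal{M},\ \tau\ge\rho}E_x\left(e^{-q\tau}f(X_\tau)\right).
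$$
In particular, $F$ is excessive.
\end{lem}

For $y\in\mathbb{R}$, let
$$
V_y(x)=\sup_{\tau\in\mathcal{M}}E_x\left(e^{-q\tau}g(X_\tau)\mathbf{1}_{\{X_\tau\ge y\}}\right).
$$
This is the value function for the increasing reward $g\mathbf{1}_{[y,\infty)}$. Thus $V_y$ is excessive and $g\mathbf{1}_{[y,\infty)}\le V_y\le V$. By (\ref{ratio}),
\begin{equation}\label{up}
\frac{V_z(z)}{g(z)}=\sup_{\tau\in\mathcal{M}}E\left(e^{-q\tau}\frac{g(z+Y_\tau)}{g(z)}\mathbf{1}_{\{Y_\tau\ge0\}}\right)\ \mbox{ is decreasing on }\{g>0\}.
\end{equation}
The next two lemmas hold for every increasing logconcave $g\ge0$, including $g\equiv0$.

\begin{lem}\label{below}
If $g(y)=0$ or $V_y(y)>g(y)$, then $V(x)=V_y(x)$ for all $x$.
\end{lem}

\begin{proof}
If $g(y)=0$, then $g=g\mathbf{1}_{[y,\infty)}$ and there is nothing to prove. Otherwise choose $\theta\in(0,1)$ with $g(y)\le\theta V_y(y)$. For $z<y$, (\ref{up}) gives $g(z)\le\theta V_z(z)\le\theta V(z)$. For $z\ge y$, we have $g(z)\le V_y(z)\le V(z)$. So the excessive function $\theta V+(1-\theta)V_y$ majorizes $g$, and therefore
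$$
V\le\theta V+(1-\theta)V_y.
$$
Hence $V=V_y$ wherever $V$ is finite. Since $V\le g(y)+V_y$, equality also holds wherever $V$ is infinite.
\end{proof}

\begin{lem}\label{key}
$V(y)=V_y(y)$ for every $y\in\mathbb{R}$.
\end{lem}

\begin{proof}
By Lemma \ref{below}, we may assume that $V_y(y)=g(y)$. For $c\ge0$, let $g_c=(g-c)^+$. This function is increasing. It is also logconcave, because $w\mapsto\log(e^w-c)$ is increasing and concave on $(\log c,\infty)$. Let $V^c$ and $V^c_y$ be the analogues of $V$ and $V_y$ for the reward $g_c$, and put
$$
\Phi(c)=c+V^c_y(y).
$$
Then $\Phi(0)=g(y)$ and $\Phi(c)\ge c$. Since $|g_c-g_{c'}|\le|c-c'|$ and $e^{-q\tau}\le1$, the function $\Phi$ is finite and continuous. Given $\varepsilon>0$, we can therefore choose $c$ with $\Phi(c)=g(y)+\varepsilon$.

For this $c$ we have $V^c_y(y)>g(y)-c$, so either $g_c(y)=0$ or $V^c_y(y)>g_c(y)$. Lemma \ref{below}, applied to $g_c$, gives $V^c(y)=V^c_y(y)$. As $g\le c+g_c$,
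$$
V(y)\le c+V^c(y)=\Phi(c)=g(y)+\varepsilon.
$$
Letting $\varepsilon\downarrow0$ yields $V(y)=g(y)=V_y(y)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}: the stopping region]
By Lemma \ref{key} and (\ref{up}), the ratio $R=V/g\ge1$ is decreasing on $\{g>0\}$. Since $P(Y_1>0)>0$, every level is passed with positive probability, so $V>0$ everywhere. Hence $\{V=g\}$ is contained in $\{g>0\}$, and in particular $u\ge x_0$. It follows that $V>g$ on $(-\infty,u)$ and $V=g$ on $(u,\infty)$. If $u$ is finite, then also $V(u)\le V(u+)=g(u+)=g(u)$.

We record two consequences. For $y<u$ we have $V_y(y)=V(y)>g(y)$, so Lemma \ref{below} gives
\begin{equation}\label{wait}
V=V_y\quad\mbox{for all }y<u.
\end{equation}
Next, the reward $g\mathbf{1}_{[y,\infty)}$ pays nothing before $\tau_y$, so in the definition of $V_y$ we may replace $\tau$ by $\tau\vee\tau_y$. By Lemma \ref{dp}, and because $X_{\tau_y}\ge y$ on $\{\tau_y<\infty\}$,
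\begin{equation}\label{pass}
V_y(x)\le E_x\left(e^{-q\tau_y}V(X_{\tau_y})\right)\le R(y)Q_y(x)\quad\mbox{whenever }g(y)>0.
\end{equation}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
If $u=-\infty$, then $V=g$ and $\tau_u=0$ is optimal. Let $u$ be finite. Since $R(u)=1$, (\ref{pass}) gives $V_u\le Q_u\le V$, so it suffices to show that $V\le V_u$. This is clear if $u=x_0$. If $u>x_0$, fix $y\in(x_0,u)$. For $z\ge y$ and $d>0$, (\ref{wait}) gives
$$
g(z-d)\le V(z-d)=V_{u-d}(z-d)\le V_u(z).
$$
The last inequality holds because $g$ is increasing and the two problems differ by a translation by $d$. Letting $d\downarrow0$ shows that the excessive function $V_u$ majorizes $g\mathbf{1}_{[y,\infty)}$. Hence $V=V_y\le V_u$.
\end{proof}

\begin{proof}[\bf Proof that $V=\sup_yQ_y$]
For $b>x_0$, the reward $g(\,\cdot\wedge b)$ satisfies our assumptions. Its value function is at most $g(b)$, so its threshold is at most $b$. By part (i), this value function is at most $\sup_{y\in\mathbb{R}}Q_y$. (If the threshold is $-\infty$, note that $g(x)=Q_x(x)$.) Letting $b\to\infty$, monotone convergence gives $V\le\sup_yQ_y$. The reverse inequality is trivial. In particular, $V(0)=W$.
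\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
Let $d\ge0$ and $y>x_0$. By (\ref{ratio}), the ratio $g(z+d)/g(z)$ lies between $e^{\beta d}$ and $g(y+d)/g(y)$ for $z\ge y$. Therefore
\begin{equation}\label{shift}
e^{\beta d}\,V_y(x)\le V_{y+d}(x+d)\le\frac{g(y+d)}{g(y)}\,V_y(x).
\end{equation}
Since $u=\infty$, (\ref{wait}) allows us to drop the subscripts. Letting $y\to\infty$ gives $V(x+d)=e^{\beta d}V(x)$, and hence $V(x)=e^{\beta x}V(0)=e^{\beta x}W$.

Suppose $W=\infty$. Then $\sup_yQ_y(x)=\infty$, so there are levels $y_k$ with $Q_{y_k}(x)\ge2^k$, $k=1,2,\dots$. Using $\tau_{y_k}$ with probability $2^{-k}$, independently of $Y$, gives an infinite expected reward.

Suppose $W<\infty$, and let $r=\lim_{y\to\infty}R(y)\in[1,\infty)$. The excessive function $V/r$ majorizes $g$, so $V\le V/r$ and $r=1$. By (\ref{wait}) and (\ref{pass}), $V(x)/R(y)\le Q_y(x)\le V(x)$ for $y>x_0$. Hence $Q_y(x)\to V(x)$ as $y\to\infty$. Finally, $g<V<\infty$ everywhere, so every $\tau\in\mathcal{M}$ with $P(\tau<\infty)>0$ satisfies
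$$
E_x\left(e^{-q\tau}g(X_\tau)\right)<E_x\left(e^{-q\tau}V(X_\tau)\right)\le V(x).
$$
Never stopping earns $0<V(x)$. So no stopping time is optimal.
\end{proof}

\begin{rem}
Inequality $(\ref{shift})$ does not require $u=\infty$. Together with $(\ref{wait})$, it gives $V(x)\le V(x+d)\le V(x)g(y+d)/g(y)$ for $x_0<y\le y+d<u$ and all $x$. Thus $V$ is continuous whenever it is finite and $u>x_0$; compare \cite[Corollary 2.1]{LY}.
\end{rem}

\section{The optimal threshold for random walks and L\'evy processes}

In \cite{LY}, the threshold is defined by (\ref{urw}) below for random walks, and as the limit of the thresholds of the dyadic skeletons for L\'evy processes. We show that both definitions agree with ours. Theorem \ref{main} then yields Theorems 2.1 and 3.1 of \cite{LY} as stated there.

For a random walk, let
$$
T_x=\inf\{n\ge1:X_n\ge x\}\quad\mbox{and}\quad G(x)=E_x\left(e^{-qT_x}g(X_{T_x})\right).
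$$

\begin{thm}\label{rw}
For a random walk, $V(x)=g(x)$ if and only if $g(x)>0$ and $G(x)\le g(x)$. Consequently,
\begin{equation}\label{urw}
u=\inf\{x:g(x)>0,\ G(x)/g(x)\le1\}.
\end{equation}
\end{thm}

\begin{proof}
Necessity holds because $V>0$ and $G\le V$. Conversely, suppose that $g(x)>0$ and $G(x)\le g(x)$. By (\ref{ratio}), $G/g$ is decreasing on $\{g>0\}$, so $G\le g$ on $[x,\infty)$. Let $\lambda_0=0,\lambda_1,\lambda_2,\dots$ be the weak ascending ladder epochs, set equal to $\infty$ once they are exhausted. When $X_0=x$, the sequence $e^{-q\lambda_n}g(X_{\lambda_n})$ is then a nonnegative supermartingale with respect to $\{\mathcal{F}_{\lambda_n}\}$. If $\tau_y$ is finite, it is the first ladder epoch at which $X\ge y$. Optional stopping gives $Q_y(x)\le g(x)$ for every $y$, and so $V(x)=\sup_yQ_y(x)=g(x)$.
\end{proof}

For a L\'evy process and $\ell=1,2,\dots$, consider the random walk $\{X_{n2^{-\ell}}\}_{n\ge0}$ with discount rate $q2^{-\ell}$ per step. Its increments are positive with positive probability, since $P(Y_1>0)>0$. Let $V^{(\ell)}$ be its value function and $u^{(\ell)}$ its threshold, which is given by (\ref{urw}).

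\begin{thm}\label{levy}
For a L\'evy process, $u^{(\ell)}$ increases to $u$ as $\ell\to\infty$.
\end{thm}

\begin{proof}
Since $g\le V^{(\ell)}\le V^{(\ell+1)}\le V$, we have $x_0\le u^{(\ell)}\le u^{(\ell+1)}\le u$. It remains to show that $V(x)=g(x)$ for every $x>\lim_\ell u^{(\ell)}$. Such an $x$ satisfies $x>x_0$ and $V^{(\ell)}(x)=g(x)$ for all $\ell$.

Given $\tau\in\mathcal{M}$, put $\tau^{(\ell)}=2^{-\ell}\lceil2^\ell\tau\rceil$. By Lemma \ref{dp} and the independence of the increments, $e^{-qt}V^{(\ell)}(X_t)$, $t\in2^{-\ell}\mathbb{Z}^+$, is a nonnegative supermartingale with respect to $\{\mathcal{F}_t\}$. Therefore
$$
E_x\left(e^{-q\tau^{(\ell)}}g(X_{\tau^{(\ell)}})\right)\le V^{(\ell)}(x)=g(x).
$$
Now $\tau^{(\ell)}\downarrow\tau$, the paths are right-continuous, and $g$ is continuous at each point of $[x,\infty)$. Fatou's lemma gives $E_x(e^{-q\tau}g(X_\tau)\mathbf{1}_{\{X_\tau\ge x\}})\le g(x)$. Thus $V_x(x)=g(x)$, and $V(x)=g(x)$ by Lemma \ref{key}.
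\end{proof}

\section{Concluding remarks}

The proof uses nothing about the law of the overshoot. Lemma \ref{key} needs only that the monotonicity (\ref{up}) holds for each of the rewards $(g-c)^+$. Right-continuity of $g$ is needed only to place $u$ itself in the stopping region.

The constant $c$ links our argument to the ladder method. Consider a random walk with $p=E_0(e^{-qT_0})<1$, and let $0\le c<g(y)$. Lemma \ref{key} and Theorem \ref{rw}, applied to $g_c$, show that $\Phi(c)=g(y)$ exactly when $c\le(g(y)-G(y))/(1-p)$. This quotient is the counterpart of the auxiliary function of Christensen and Irle \cite[Section 5]{CI}. In continuous time it need not make sense, since $y$ may be regular for $(y,\infty)$. The intermediate value theorem supplies a suitable constant without any formula.

We have not revisited the results of \cite{LY} on smooth fit or their criteria for $u<\infty$.

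\section{Proof of Lemma \ref{dp}}

\begin{proof}[\bf Proof of Lemma \ref{dp}]
Write $J(z,\sigma)=E(e^{-q\sigma}f(z+Y_\sigma))$. This is increasing in $z$, and hence so is $F$. Up to a null set, each member of $\mathcal{M}$ is a stopping time of the uncompleted filtration of $Y$ (made right-continuous in continuous time), so we may regard it as a functional of the path. By the strong Markov property, on $\{\rho<\infty\}$ the process $Y'_t=Y_{\rho+t}-Y_\rho$ is a copy of $Y$ independent of $\mathcal{F}_\rho$.

Let $\tau\ge\rho$. The path $Y$ is obtained by attaching $Y'$ to $\{Y_s\}_{s\le\rho}$. When $\rho$ and this initial piece are held fixed, $(\tau-\rho)^+$ is a stopping time of $Y'$. Hence
$$
E_x\left(e^{-q(\tau-\rho)}f(X_\tau)\mid\mathcal{F}_\rho\right)\le F(X_\rho)\quad\mbox{a.s. on }\{\rho<\infty\},
$$
and so $J(x,\tau)\le E_x(e^{-q\rho}F(X_\rho))$.

For the reverse inequality, let $D$ consist of the rationals and the countably many discontinuity points of the increasing function $F:\mathbb{R}\to[0,\infty]$. Choose a maximizing sequence of stopping times for each point of $D$, and list all these stopping times as $\sigma_1,\sigma_2,\dots$. The increasing function $\sup_kJ(\cdot,\sigma_k)$ agrees with $F$ on $D$, and hence everywhere. Fix $n$. On $\{\rho<\infty\}$, let $K$ be the least index $k\le n$ that maximizes $J(X_\rho,\sigma_k)$, and put $\tau=\rho+\sigma_K(Y')$. On $\{\rho=\infty\}$, put $\tau=\infty$. Then $\tau\in\mathcal{M}$, $\tau\ge\rho$, and
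$$
J(x,\tau)=E_x\Bigl(e^{-q\rho}\max_{k\le n}J(X_\rho,\sigma_k)\Bigr).
$$
By monotone convergence, the right-hand side tends to $E_x(e^{-q\rho}F(X_\rho))$ as $n\to\infty$.
\end{proof}

\end{document}
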